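\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathbb{H}_-}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The Richtmyer--Meshkov bubble: an exact self-similar flow in 2-D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an ideal fluid in 2-D with a periodic free surface, without gravity or surface tension. We prove that there is an exact solution, defined for all $t>0$, in which bubbles of fixed shape advance into the fluid with speed $c/t$, separated by infinitely long ballistic spikes. Such a flow is expected to describe the late stage of the single-mode Richtmyer--Meshkov instability at Atwood number one, but only approximations to it were known. The bubbles are analytic and strictly convex, and they satisfy the Rayleigh--Taylor condition. We show that $0.4<c<0.65$, so $c$ differs from the value $2/3$ of Layzer's model. The solution is isolated among analytic profiles, and it is the only one whose conformal parametrization continues to the plane with a single cut.
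\end{abstract}

\section{Introduction}

We consider the free boundary Euler equations
\begin{equation}\label{euler}
u_t+u\cdot\nabla u=-\nabla p,\qquad \nabla\cdot u=0,\qquad \nabla\times u=0
\end{equation}
in a domain $\Omega(t)\subset\R^2$ whose boundary moves with the fluid, with $p=0$ on $\partial\Omega(t)$. The flow is $2\pi$-periodic in $x_1$ and at rest as $x_2\to-\infty$. This is the incompressible stage of the Richtmyer--Meshkov instability \cite{Ri,Me} at Atwood number one: a shock has set a corrugated surface in motion, and no force acts afterwards.

At late times one observes bubbles of almost fixed shape, with speed proportional to $1/t$, which feed long thin spikes. We therefore look for solutions of the form
\begin{equation}\label{ansatz}
\begin{gathered}
\Omega(t)=\Omega-(0,c\log t),\qquad
u(x,t)=\frac ct\big(\nabla\Phi(x_1,x_2+c\log t)-(0,1)\big),\\
p(x,t)=\frac c{t^2}\,\Pi(x_1,x_2+c\log t).
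\end{gathered}
\end{equation}
A \emph{profile} is a triple $(\eta,\Phi,c)$, with $c>0$, that has the following properties.
\begin{itemize}
\item[(a)] The function $\eta$ is even, $2\pi$-periodic and real analytic on $(-\pi,\pi)$, with $\eta(0)=0$ and $\eta(x_1)\to+\infty$ as $|x_1|\to\pi$. The domain is $\Omega=\{x_2<\eta(x_1)\}$. It contains the lines $x_1\in\pi+2\pi\mathbb{Z}$, which are the axes of the spikes.
\item[(b)] The potential $\Phi$ is harmonic in $\Omega$, smooth up to the boundary, and even and $2\pi$-periodic in $x_1$. It satisfies $\partial_n\Phi=0$ on $\partial\Omega$ and $\nabla\Phi\to(0,1)$ as $x_2\to-\infty$. Its stream function is bounded on each period.
\item[(c)] The function
\begin{equation}\label{Pi}
\Pi=\Phi-x_2-\frac c2|\nabla\Phi|^2
\end{equation}
vanishes on $\partial\Omega$ and is nonnegative in $\Omega$.
\end{itemize}
For every profile, \eqref{ansatz} solves the free boundary problem for all $t>0$. The speed $c$ is one of the unknowns. After rescaling to the period $2\pi/k$, the bubbles move with speed $c/(kt)$.

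Next we fix conformal coordinates. Let $\Hm=\{\re\zeta<0\}$, and let $Z=x_2+ix_1$ be given by the requirement that $e^{Z(\zeta)}$ map $\Hm$ conformally onto
$$
\{e^{x_2+ix_1}:x\in\Omega\}\cup\{0\},
$$
sending $-1$ to $0$ with positive derivative. The tip of the bubble is then $\zeta=0$, the end of the spike is $\zeta=\infty$, and infinite depth is $\zeta=-1$. We write
\begin{equation}\label{WfV}
W(\zeta)=\log(1-\zeta^2),\qquad f=W-Z,\qquad V=\frac{W'}{Z'}.
\end{equation}
The functions $f$ and $V$ are holomorphic in $\Hm$. We shall see that $V$ is the complex velocity in the frame of the bubbles, and that $f$ is the complex potential in the fixed frame.

Our main result is the existence of a profile.

\begin{thm}\label{main}
There is a profile $(\eta,\Phi,c)$ with the following properties.
\begin{enumerate}
\item $\eta''>0$ on $(-\pi,\pi)$.
\item $\Pi>0$ in $\Omega$, and the Rayleigh--Taylor condition $-\partial_n\Pi>0$ holds on $\partial\Omega$, where $n$ is the outer normal.
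\item $0.4<c<0.65$ and $\eta''(0)>0.37$.
\item $\eta(x_1)\sim\pi c/(\pi-|x_1|)$ as $|x_1|\to\pi$, and $\partial_{x_2}\Phi(\pi,x_2)\sim x_2/c$ as $x_2\to+\infty$.
\item There is a probability measure $\mu$ on $(1,\infty)$ such that
$$
f(\zeta)=\log(1-\zeta)+\int\log(1-\zeta/r)\,d\mu(r).
$$
\end{enumerate}
\end{thm}

The second theorem shows that the speed and the shape are selected by the equations, without help from surface tension or from a maximality principle.

\begin{thm}\label{uniq}
Let $f$ and $V$ belong to the profile of Theorem \ref{main}, and let $\tilde f$ and $\tilde V$ belong to an arbitrary profile.
\begin{enumerate}
\item If $\tilde f$ extends holomorphically to $\C\setminus[1,\infty)$, then the two profiles coincide.
\item For every $\rho\in(0,1)$ there is $d>0$ such that the two profiles coincide whenever $\tilde f$ is holomorphic in $|\zeta|<\rho$, $|\tilde f-f|\le d$ in that disc, and $|\tilde V/V-1|\le d$ in $\Hm$.
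\end{enumerate}
\end{thm}

The classical description of these bubbles comes from Layzer's model \cite{La}, which keeps one harmonic of the potential and imposes the boundary conditions to second order at the tip. Without gravity it gives $c=2/3$ and $\eta''(0)=1/3$, as found by Hecht, Alon and Shvarts \cite{HAS}; see also \cite{Mi,Zh,Go}, and \cite{In} for expansions of higher order. Theorem \ref{main} shows that our exact solution has neither of these values. The truncated expansions of Abarzhi and her collaborators \cite{ANG,BHMA} lead instead to a continuous family of regular bubbles, parametrized by the curvature, from which a flat one is selected. By Theorem \ref{uniq}, no continuous family of exact profiles passes through ours, continuity being understood in the sense of part 2.

The closest earlier work is that of Williams \cite{Wi}. Following the simulations of Cherne et al.\ \cite{Ch}, he formulated the similarity problem in the whole fluid, derived \eqref{Pi}, and predicted the form of the spikes in part 4. He gave an explicit approximate solution, with $c=0.5$, that agrees well with computations, but in which the curve $p=0$ is only approximately a streamline. As far as we know, the existence of an exact solution has remained open. Steady bubbles under constant gravity \cite{Ga} and self-similar water waves with crests \cite{Wu2} solve different equations.

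Our approach is to work on the singular set of the conformal map instead of the free surface. We look for $f$ in the form given in part 5. Bernoulli's law then becomes a Wiener--Hopf factorization, which defines a continuous map from probability measures to probability measures. A fixed point gives the profile, and $c$ appears as a normalizing constant. The sign of the pressure then yields an estimate for the density of $\mu$, from which both convexity and uniqueness follow.

Several ingredients are known in other settings. The continuation of a free boundary flow by an ordinary differential equation is due to Lewy \cite{Le}, and Tanveer \cite{Ta} used it to study complex singularities. For Stokes waves, positive densities on a cut appear in Plotnikov and Toland \cite{PT}, and an integral equation for the density appears in \cite{DLK,Lu}. The factorization of Section 3 is the one used for complete Bernstein functions by Kwa\'snicki \cite{Kw} and by Kim, Song and Vondra\v cek \cite{KSV}. The use of Hopf's lemma for the Rayleigh--Taylor sign is standard in water waves; see Wu \cite{Wu1}.

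Two questions are not settled here. We do not exclude profiles that are far from ours and have singularities off the cut. Nor do we prove that solutions with spikes of finite length converge to \eqref{ansatz}.

\section{The profile equation}

Let us check first that \eqref{ansatz} is a solution. Put $Y=x_2+c\log t$. The velocity is the gradient of $\phi=\frac ct(\Phi(x_1,Y)-Y)$, and
$$
\phi_t+\frac12|\nabla\phi|^2=-\frac c{t^2}\Pi(x_1,Y)-\frac{c^2}{2t^2},
$$
which gives \eqref{euler}. The velocity of the fluid relative to the surface is $\frac ct\nabla\Phi$, and this is tangent to the surface.

Now take any profile. The map $e^Z$ extends to a homeomorphism of the closed domains on the sphere. It is analytic, with nonzero derivative, across the imaginary axis. The second quadrant corresponds to the half period $0<x_1<\pi$. There the stream function is bounded, equals $0$ on $x_1=0$ and on the free surface, and equals $\pi$ on $x_1=\pi$. Hence it is $\im W$. At the tip we have $\nabla\Phi=0$ and therefore $\Phi=0$. It follows that
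\begin{equation}\label{PiV}
\Phi=\re W,\qquad \partial_{x_2}\Phi-i\partial_{x_1}\Phi=V,\qquad \Pi=\re f-\frac c2|V|^2 .
\end{equation}
The function $f$ is real on the negative axis, $f(0)=0$ and $|\im f|\le\pi$. Since $\re f\ge\frac c2|V|^2$, and $\re Z\to+\infty$ as $\zeta\to\infty$, we also have
\begin{equation}\label{growth}
|f(\zeta)|+|V(\zeta)|^2\le C\log(2+|\zeta|),\qquad \zeta\in\overline{\Hm}.
\end{equation}

We introduce the even function
\begin{equation}\label{D}
D(\zeta)=-\tfrac12\big(f(\zeta)+f(-\zeta)\big).
\end{equation}
On the imaginary axis $D=-\re f$, $|Z'|^2=Z'(\zeta)Z'(-\zeta)$ and $|W'|^2=-W'^2$. Thus the condition $\Pi=0$ on the free surface is equivalent to
\begin{equation}\label{eq}
D(\zeta)\,Z'(\zeta)\,Z'(-\zeta)=\frac c2\,W'(\zeta)^2 .
\end{equation}
This identity persists under analytic continuation.

It will be useful to write \eqref{eq} as a differential equation. The function $W$ maps the first quadrant onto the strip $\Sigma=\{-\pi<\im W<0\}$. On the upper edge, $W>0$ is the free surface and $W<0$ is the segment $0<\zeta<1$. The lower edge is $W=\log(s^2-1)-i\pi$, and it corresponds to $\zeta=s+i0$ with $s>1$. Put
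$$
v(W)=V(-\zeta)=-W'(\zeta)/Z'(-\zeta).
$$
This function is analytic and nonzero on $\overline\Sigma\setminus\{0\}$. It is positive for $W<0$ and on the lower edge. Since $V(-1)=1$, we have $v=1+O(e^{\re W})$ as $\re W\to-\infty$.

By \eqref{D}, $Z(\zeta)=W+2D+f(-\zeta)$, and so $Z'(\zeta)=2D'+2W'+Z'(-\zeta)$. Therefore \eqref{eq} gives
\begin{equation}\label{ode}
\frac{dZ}{dW}=-\frac{cv}{2D},\qquad\qquad \frac{dD}{dW}=-1+\frac1{2v}-\frac{cv}{4D}.
\end{equation}

\section{The basic map}

Let $\mathcal{P}$ be the class of functions that are holomorphic in $\C\setminus[1,\infty)$, positive on $(-\infty,1)$, and have nonnegative imaginary part in the upper half-plane. They are Stieltjes functions of $1-\zeta$, and we use two classical representations \cite[Chapters 6 and 7]{SSV}.
\begin{itemize}
\item[(P1)] Every $F\in\mathcal P$ equals $\int_{[1,\infty]}\frac{1+r}{r-\zeta}\,d\mu(r)$ for a unique finite positive measure $\mu$. The kernel is $1$ at $r=\infty$.
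\item[(P2)] $F\in\mathcal P$ if and only if $F(\zeta)=F(0)\exp\int_1^\infty\gamma(r)\big(\frac1{r-\zeta}-\frac1r\big)dr$ with $F(0)>0$ and $0\le\gamma\le1$. In that case $\pi\gamma(r)=\arg F(r+i0)$ almost everywhere.
\end{itemize}

Let $\M$ be the set of probability measures on the compact interval $[1,\infty]$, with the weak topology. It is convex, compact and metrizable. For $\mu\in\M$ we put
$$
\nu=\delta_1+\mu,\qquad N(r)=\nu([1,r])\in[1,2],\qquad f(\zeta)=\int\log(1-\zeta/r)\,d\nu(r),
$$
and we define $Z=W-f$, $V$ and $D$ by \eqref{WfV} and \eqref{D}. Then
\begin{equation}\label{S}
Z'(\zeta)=\frac{S(\zeta)}{1+\zeta},\qquad V(\zeta)=\frac{-2\zeta}{(1-\zeta)S(\zeta)},\qquad S(\zeta)=\int\frac{1+r}{r-\zeta}\,d\mu(r).
\end{equation}
In terms of $X=\zeta^2$,
\begin{equation}\label{DX}
D=-\frac12\int\log\Big(1-\frac X{r^2}\Big)d\nu(r)=\frac X2\int_1^\infty\frac{N(\sqrt y)}{y\,(y-X)}\,dy .
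\end{equation}
With the notation $A(X)=(1-X)D/X$, equation \eqref{eq} becomes
\begin{equation}\label{WH}
S(\zeta)\,S(-\zeta)\,A(\zeta^2)=2c .
\end{equation}
We call $\mu\in\M$ a \emph{solution} if \eqref{WH} holds for some constant $c>0$.

\begin{prop}\label{fixed}
There exists a solution $\mu\in\M$.
\end{prop}

Proof: Let $\mu\in\M$. For $y>1$, the function $\frac{1-X}{y-X}=1-\frac{y-1}{y-X}$ is positive for $X<1$ and has negative imaginary part for $\im X>0$. By \eqref{DX} the same is true of $A$, so $1/A\in\mathcal P$. We apply (P2) in the variable $X$ and write the variable of integration as $r^2$. This gives a function $0\le\gamma\le1$ such that
$$
\frac1{A(\zeta^2)}=\frac1{A(0)}\exp\int_1^\infty\gamma(r)\Big(\frac1{r-\zeta}+\frac1{r+\zeta}-\frac2r\Big)dr .
$$
Define
\begin{equation}\label{F}
F(\zeta)=\exp\int_1^\infty\gamma(r)\Big(\frac1{r-\zeta}-\frac1{r+1}\Big)dr .
\end{equation}
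Then $F(\zeta)F(-\zeta)A(\zeta^2)$ is a positive constant. Also $F\in\mathcal P$ by (P2), and $F(-1)=1$. Hence the measure that represents $F$ in (P1) is a probability measure. We call it $T\mu$.

The map $T:\M\to\M$ is continuous. Indeed, let $\mu_n\to\mu$. The function $r\mapsto\log(1-X/r^2)$ is continuous on $[1,\infty]$, so $A_n\to A$ pointwise off the cut. By the uniqueness in (P2), every weak-$*$ limit point of $\gamma_n$ in $L^\infty$ equals $\gamma$. Therefore $F_n\to F$ pointwise. By the uniqueness in (P1), every limit point of $T\mu_n$ equals $T\mu$.

The Schauder--Tychonoff theorem provides $\mu$ with $T\mu=\mu$. For this measure $S=F$, and \eqref{WH} holds. q.e.d.

\medskip
Every solution is a fixed point of $T$. To see this, note that $\log S$ and $\log F$ have bounded imaginary parts in $\Hm$, have real parts that differ by a constant on the imaginary axis, and vanish at $-1$. Thus $S$ is given by \eqref{F} for every solution.

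\section{The free surface and the Rayleigh--Taylor condition}

In Sections 4--6, $\mu$ is an arbitrary solution. For real $\xi$ we write
$$
P(\xi)=\re f(i\xi)=\frac12\int\log\Big(1+\frac{\xi^2}{r^2}\Big)d\nu(r).
$$
Then $\frac12\log(1+\xi^2)\le P\le\log(1+\xi^2)$, and \eqref{WH} gives
\begin{equation}\label{bdry}
\frac{2c}{|S(i\xi)|^2}=A(-\xi^2)=\frac{1+\xi^2}{\xi^2}P(\xi),\qquad \frac c2|V(i\xi)|^2=P(\xi).
\end{equation}

\begin{prop}\label{profile}
The measure $\mu$ has no atom at $1$ or at $\infty$. The map $Z$ is the conformal parametrization of a profile, for which $\Pi>0$ in $\Omega$ and $\partial_n\Pi<0$ on $\partial\Omega$.
\end{prop}

Proof: As $\xi\to\infty$ we have $S(i\xi)\to\mu(\{\infty\})$, and this limit is zero by \eqref{bdry}. As $\zeta\uparrow1$ we have $(1-\zeta)S(\zeta)\to2\mu(\{1\})$, $S(-\zeta)\to1$ and $A(\zeta^2)/(1-\zeta)\to\infty$. So \eqref{WH} forces $\mu(\{1\})=0$.

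The curve $Z(i\xi)=x_2+ix_1$ is given by
$$
x_1(\xi)=\int\arctan\frac\xi r\,d\nu(r),\qquad x_2(\xi)=\frac12\int\log\frac{1+\xi^2}{1+\xi^2/r^2}\,d\mu(r).
$$
The function $x_1$ is odd and analytic, has positive derivative, and maps $\R$ onto $(-\pi,\pi)$. The function $x_2$ is even, analytic and nondecreasing for $\xi>0$. By \eqref{bdry}, $|Z'(i\xi)|\ge C^{-1}/(\xi\sqrt{\log\xi})$ for large $\xi$. The curve therefore has infinite length, and so $x_2\to\infty$. Hence it is the graph of a function $\eta$ as in (a).

Consider $e^Z$ as a function of $z=(1+\zeta)/(1-\zeta)$ in the unit disc. Its only zero is a simple one at the origin, and
$$
z\frac{dZ}{dz}=\frac12\int(1+r)\frac{1-\zeta}{r-\zeta}\,d\mu(r).
$$
This has positive real part, because the arguments of $1-\zeta$ and $r-\zeta$ lie in $(-\frac\pi2,\frac\pi2)$ and have the same sign. By the starlikeness criterion \cite[Theorem 2.10]{Du}, $e^Z$ is injective.

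Since $|S|\le2$ in $\overline{\Hm}$, the function $\zeta Z'(\zeta)$ is bounded there for $|\zeta|\ge2$. Thus $\re Z(\zeta)-x_2(|\zeta|)$ is bounded for such $\zeta$, and $\re Z\to\infty$ as $\zeta\to\infty$. It follows that the image of $e^Z$ is the domain that contains $0$ and is bounded by the curve $e^{\eta(x_1)+ix_1}$. The potential $\Phi=\re W$ then satisfies (b).

It remains to study $\Pi=\re f-\frac c2|V|^2$. In $\Hm$, the functions $\log|1-\zeta/r|$, $\re\frac1{r-\zeta}$ and $\log|\zeta/(1-\zeta)|$ are the Poisson integrals of their boundary values. By \eqref{S}, \eqref{F} and Fubini's theorem, so are $\re f$, $\log|S|$ and $\log|V|$. Hence $\re f$ is the Poisson integral of $P$, while $\log(\frac c2|V|^2)$ is the Poisson integral of $\log P$. As $P$ is not constant, Jensen's inequality gives
\begin{equation}\label{pressure}
\frac c2|V|^2<\re f\qquad\text{in }\Hm .
\end{equation}
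Thus $\Pi$ is positive and superharmonic in $\Omega$, and it vanishes on the analytic boundary. Hopf's lemma gives $\partial_n\Pi<0$. q.e.d.

\section{Preliminary estimates}

We first bound the speed and the curvature at the tip. Then we derive the equations satisfied on the cut and estimate the density of $\mu$.

\subsection{Estimates for $c$ and $\eta''(0)$}

Put $m_j=\int r^{-j}d\mu$, so that $m_1^2\le m_2\le m_1$.

\begin{lemma}\label{const}
We have $m_1<0.46$, $0.4<c<0.645$ and $\eta''(0)>0.37$.
\end{lemma}

Proof: Since $Z'(0)=S(0)=1+m_1$, $Z''(0)=m_2-1$ and $A(0)=\frac12(1+m_2)$, we find
\begin{equation}\label{tip}
c=\frac{(1+m_1)^2(1+m_2)}4,\qquad \eta''(0)=\frac{1-m_2}{(1+m_1)^2}.
\end{equation}
Let $\langle\cdot\rangle$ denote the average with respect to $d\xi/(\pi(1+\xi^2))$, which is the Poisson kernel at $\zeta=-1$. We recall that $\langle\log(\xi^2+a)\rangle=2\log(1+\sqrt a)$ for $a\ge0$. From $S(-1)=1$ and \eqref{bdry} we get
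\begin{equation}\label{geo}
2c=\exp\langle\log A(-\xi^2)\rangle .
\end{equation}

For the upper bound we divide $A$ by $\sqrt{1+\xi^2}$, whose geometric mean is $2$, and apply Jensen's inequality:
$$
c\le\Big\langle\frac{A(-\xi^2)}{\sqrt{1+\xi^2}}\Big\rangle=\frac1\pi\int I(r)\,d\nu(r),\qquad
I(r)=\int_0^\infty\frac{\log(1+\xi^2/r^2)}{\xi^2\sqrt{1+\xi^2}}\,d\xi .
$$
The substitution $\xi\to r\xi$ shows that $I(r)\le I(1)/r$. The substitution $y=\xi/\sqrt{1+\xi^2}$ gives $I(1)=-\int_0^1y^{-2}\log(1-y^2)\,dy=2\log2$. Hence $c\le\frac{2\log2}\pi(1+m_1)$, and \eqref{tip} yields
\begin{equation}\label{mom}
(1+m_1)(1+m_2)\le\frac{8\log2}\pi<1.766 .
\end{equation}
Since $m_2\ge m_1^2$ and $1.46\,(1+0.46^2)>1.768$, we obtain $m_1<0.46$ and then $c<0.645$.

Let $a=1+m_1$. If $a\le4/3$, then $\eta''(0)\ge(2-a)/a^2\ge3/8$. If $4/3\le a\le1.46$, then \eqref{mom} gives $\eta''(0)\ge2a^{-2}-1.766\,a^{-3}$. This expression decreases on that interval and exceeds $0.37$ at $a=1.46$.

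For the lower bound on $c$ we use, for $y\ge0$,
$$
\log\Big(1+\frac y{r^2}\Big)\ge\frac{\log(1+y)}{r^2},\qquad \log(1+y)\ge\frac{3y(2+y)}{y^2+6y+6}.
$$
The first inequality is concavity. In the second, the difference of the two sides has derivative $y^4(1+y)^{-1}(y^2+6y+6)^{-2}$. Inserting both in \eqref{geo}, we get
$$
(1+m_1)^2=\frac{4c}{1+m_2}\ge\frac{12(1+\sqrt2)^2}{\big(1+\sqrt{3+\sqrt3}\big)^2\big(1+\sqrt{3-\sqrt3}\big)^2}>1.53 .
$$
Thus $m_1>0.236$, $m_2>0.055$ and $c>0.4$. q.e.d.

\subsection{The equations on the cut}

Fix $s>1$. For $\zeta$ near $s$ in the first quadrant, \eqref{DX} gives $\im D\ge-\frac12\arg(1-\zeta^2)\ge\pi/4$. The right-hand side of the equation for $D$ in \eqref{ode} is therefore bounded there, and $D$ has a nonzero limit at $s$. By the local existence theorem for holomorphic differential equations, $D$ continues analytically across the cut from above. Its boundary values are
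\begin{equation}\label{cut}
D(s+i0)=-G(s)+\frac{i\pi}2N(s),\qquad G(s)=\frac12\int\log\Big|1-\frac{s^2}{r^2}\Big|\,d\nu(r).
\end{equation}
In particular $N$ and $G$ are real analytic on $(1,\infty)$. By Proposition \ref{profile}, $N(1+)=1$ and $N(\infty-)=2$. In the rest of this section $D$ denotes these boundary values.

Let $U(s)=V(-s)>0$, which is the velocity on the axis of the spike, and put
\begin{equation}\label{qep}
q(s)=2-\frac1{U(s)}=1+\frac{s^2-1}{2s}\int\frac{d\nu(r)}{r+s},\qquad \ep(s)=\frac{c\,U(s)}{2|D|^2}.
\end{equation}
The second expression for $q$ follows from $1/V=1-f'/W'$. As $\nu\ge\delta_1$, we have
\begin{equation}\label{qb}
\frac32-\frac1{2s}\le q(s)<2 .
\end{equation}
Along the cut $dW/ds=2s/(s^2-1)$, so \eqref{ode} reads
\begin{equation}\label{Ds}
D'=-\frac s{s^2-1}\,(q+\ep\overline D).
\end{equation}
Taking real and imaginary parts, and writing $H=NG$, we get
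\begin{equation}\label{NH}
\frac{N'}N=\frac{s\,\ep}{s^2-1},\qquad H'=\frac{s\,Nq}{s^2-1}.
\end{equation}

\subsection{Estimate for the density}

We shall compare $H$ with
$$
Q(s)=\int_1^s\frac{N(r)}r\,dr=\int\log_+\frac sr\,d\nu(r).
$$
Note that $\log s\le Q(s)\le N(s)\log s$, and that $G\le Q$ by \eqref{cut}.

\begin{lemma}\label{H}
For $s\ge3$ we have $H(s)\ge\frac32Q(s)-1$.
\end{lemma}

Proof: By \eqref{DX}, $D/X$ is the Cauchy integral of a function in $L^2(\R)$. Its square lies in the Hardy space $H^1$ of the upper half-plane, so it has integral zero over the real line. The imaginary part of $D^2$ vanishes for $X<1$ and equals $-\pi H$ on the cut. Therefore $\int_1^\infty H(r)r^{-3}dr=0$. Using this and \eqref{NH},
$$
H(s)=\int_1^\infty\big(H(s)-H(r)\big)\frac{2\,dr}{r^3}=\int_1^s\frac{Nq}r\,dr-\int_s^\infty\frac{Nq}{r(r^2-1)}\,dr .
$$
We have $\int_1^\infty Nr^{-2}dr=1+m_1<1.46$. So, by \eqref{qb}, the first integral on the right is at least $\frac32Q-0.73$. The second is at most $2\log\frac{s^2}{s^2-1}\le2\log\frac98<0.24$. q.e.d.

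\medskip
The next lemma is where we use the sign of the pressure.

\begin{lemma}\label{key}
For all $s>1$ we have $\ep(s)<1$ and $2\ep(s)Q(s)<1$.
\end{lemma}

Proof: By \eqref{pressure} and Lemma \ref{const},
\begin{equation}\label{cU}
c\,U(s)\le\sqrt{2c\,f(-s)}\le1.14\sqrt{f(-s)} .
\end{equation}
If $s\le3$, then $f(-s)\le2\log4$ and $|D|^2\ge\pi^2N^2/4$. Hence $2\ep\le0.78/N^2$ and $2\ep Q\le0.78\log3<1$.

Let $s\ge3$. Then $Q\ge\log3>1.09$, so it is enough to prove that $2\ep Q<1$. We have
$$
f(-s)=Q+\int\log\Big(1+\min\Big\{\frac sr,\frac rs\Big\}\Big)d\nu(r)\le Q+\log\frac43+\log2<Q+1 .
$$
By \eqref{cU}, it suffices to show that
\begin{equation}\label{goal}
|D|^2>1.14\,Q\sqrt{Q+1}.
\end{equation}
From \eqref{cut} and $N\le2$,
$$
|D|^2=\frac{H^2}{N^2}+\frac{\pi^2N^2}4\ge\max\Big\{\pi H,\frac{H^2}4\Big\}.
$$
We now use Lemma \ref{H}. For $1.09\le Q\le8$ we have $|D|^2\ge\pi(\frac32Q-1)$. This bound is linear in $Q$, and the right-hand side of \eqref{goal} is convex. So it is enough to compare them at the endpoints, where $1.99>1.80$ and $34.5>27.4$. For $Q\ge8$,
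$$
|D|^2\ge\Big(\frac{11}{16}Q\Big)^2>1.33\,Q^{3/2},\qquad 1.14\,Q\sqrt{Q+1}<1.21\,Q^{3/2}.
$$
This proves \eqref{goal}. q.e.d.

\section{The shape of the bubbles and of the spikes}

We now complete the proof of Theorem \ref{main}. Parts 2, 3 and 5 follow from Propositions \ref{fixed} and \ref{profile} and from Lemma \ref{const}.

\subsection{Convexity}

Let $\theta(s)=\arg D(s+i0)\in(0,\pi)$. From \eqref{Ds},
$$
\theta'=\im\frac{D'}D=\frac s{s^2-1}\,\frac{\im D}{|D|^2}\,(q-2\ep G).
$$
This is positive, because $q>1$ and $2\ep G\le2\ep Q<1$. By Lemma \ref{H}, $G\to\infty$ as $s\to\infty$, and so $\theta\to\pi$.

On the upper side of the cut $\arg A=\theta-\pi$. Hence the function $\gamma$ in \eqref{F} is $1-\theta/\pi$. For $\xi>0$ we obtain
$$
-\arg Z'(i\xi)=\arctan\xi-\int_1^\infty\frac{\gamma(r)\,\xi}{r^2+\xi^2}\,dr
=\frac1\pi\int_1^\infty\frac{\theta(r)\,\xi}{r^2+\xi^2}\,dr
=\frac1\pi\int_{[1,\infty)}\arctan\frac\xi r\,d\theta(r),
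$$
where $\theta$ is extended by zero to $r<1$. The left-hand side is the angle between the free surface and the horizontal. The last expression has positive derivative for $\xi\ge0$ and tends to $\pi/2$. This proves part 1.

\subsection{Asymptotics of the spikes}

For $\zeta\in\overline{\Hm}$ with $|\zeta|=\xi$, formula \eqref{F} gives
$$
|\log S(\zeta)-\log S(i\xi)|+|\arg S(i\xi)|\le3\int_1^\infty\frac{\gamma(r)\,\xi}{r^2+\xi^2}\,dr .
$$
The right-hand side tends to zero as $\xi\to\infty$, since $\gamma(r)\to0$. By dominated convergence $P(\xi)\sim2\log\xi$. So \eqref{bdry} implies that
$$
S(\zeta)\sim\sqrt{c/\log|\zeta|}\qquad\text{uniformly as }\zeta\to\infty\text{ in }\overline{\Hm}.
$$
We integrate $Z'=S/(1+\zeta)$ along the imaginary axis, and then along the quarter circle from $i\xi$ to $-\xi$, where $\im Z=\pi$. This gives
$$
x_2(\xi)\sim\re Z(-\xi)\sim2\sqrt{c\log\xi},\qquad \pi-x_1(\xi)\sim\frac\pi2\sqrt{\frac c{\log\xi}} .
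$$
Moreover $V(-\xi)\sim2\sqrt{(\log\xi)/c}$ by \eqref{S}. Part 4 follows, and Theorem \ref{main} is proved. q.e.d.

\section{Uniqueness}

We show first that there is only one solution in $\M$. Then we prove that the profiles in Theorem \ref{uniq} come from such a solution.

\subsection{Comparison of two solutions}

\begin{prop}\label{one}
There is exactly one solution $\mu\in\M$.
\end{prop}

Proof: For any solution put $b=N'/N$. By \eqref{NH} we have $G'+bG=sq/(s^2-1)$. On the other hand, \eqref{cut} gives
$$
2G'(s)=PV\!\int\frac{d\nu(r)}{s-r}+\int\frac{d\nu(r)}{s+r}.
$$
Together with \eqref{qep}, this yields
\begin{equation}\label{N}
PV\!\int\frac{d\nu(r)}{s-r}+b(s)\int\log\Big|1-\frac{s^2}{r^2}\Big|\,d\nu(r)=\frac{2s}{s^2-1},\qquad s>1 .
\end{equation}
The constant $c$ does not appear here, and the left-hand side is homogeneous of degree one in $\nu$.

Suppose that $N_1\ne N_2$ come from two solutions. Exchanging them if necessary, we may assume that
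$$
\kappa=\sup\frac{N_1}{N_2}\ge\sup\frac{N_2}{N_1},\qquad \kappa>1 .
$$
The ratio tends to $1$ at both ends of $(1,\infty)$, so $\kappa$ is attained at some point $s$. The function $e=\kappa N_2-N_1$ satisfies
$$
0\le e\le(\kappa-\kappa^{-1})N_2\le2(\kappa-1)N_2,\qquad e(s)=e'(s)=0 .
$$
In particular the two solutions have the same value of $b$ at $s$. We multiply \eqref{N} for $N_2$ by $\kappa$, subtract \eqref{N} for $N_1$, and integrate by parts. Since $e$ has a double zero at $s$, the resulting integral converges absolutely:
\begin{equation}\label{touch}
\int_1^\infty e(r)K(r)\,dr=-(\kappa-1)\frac{2s}{s^2-1},\qquad K(r)=\frac1{(r-s)^2}+\frac{2bs^2}{r(r^2-s^2)} .
\end{equation}

Let $\ep$ and $Q$ be those of the second solution at $s$, so that $b=s\ep/(s^2-1)$. For $r>s$ we have $K>0$. For $1<r<s$,
$$
K(r)+\frac{2b}r=\frac{s+r-2br(s-r)}{(s-r)^2(s+r)}\ge0,
$$
because $2br(s-r)\le2\ep rs/(s+1)\le2r$. Consequently, by Lemma \ref{key},
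$$
\int_1^\infty eK\,dr\ge-2(\kappa-1)\,2b\,Q=-(\kappa-1)\frac{2s}{s^2-1}\,2\ep Q>-(\kappa-1)\frac{2s}{s^2-1}.
$$
This contradicts \eqref{touch}. q.e.d.

\subsection{Profiles with a single cut}

We need an elementary fact about \eqref{ode} at the left end of $\Sigma$.

\begin{lemma}\label{left}
Suppose that $|v-1|\le C_0e^{\re W}$ for $\re W\le-1$, and that $0<c\le C_0$. There are constants $L>L_0>1$, depending only on $C_0$, with the following property. Every solution $D$ of \eqref{ode} that is positive at $W=-L_0$ continues along $W\le-L_0$ and to the half-strip $\overline\Sigma\cap\{\re W\le-L\}$. In this half-strip
$$
D=O(|W|),\qquad \im D=-\tfrac12\im W+O(|W|^{-1}).
$$
\end{lemma}

Proof: If $L_0$ is large, a positive solution satisfies $dD/dW\le-2/5$ for real $W\le-L_0$. It therefore exists for all such $W$, with bounded derivative. For $L$ large it satisfies $D\ge|W|/3$ when $W\le-L$. On a vertical segment starting at such a point, $dD/dW=-\frac12+O(|W|^{-1})$ as long as $|D|\ge|\re W|/4$. If $L$ is large, this condition holds on the whole segment of length $\pi$. q.e.d.

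\medskip
Proof of Theorem \ref{uniq}, part 1: We drop the tildes. By hypothesis $D$ is holomorphic in $\Sigma$ and across its upper edge, except that at $W=0$ this is understood in the variable $\zeta$. By \eqref{eq}, $D$ does not vanish for $W\ne0$, and $D\sim2c\zeta^2/Z'(0)^2$ as $\zeta\to0$. Hence $D>0$ for $W<0$, and Lemma \ref{left} applies.

On the lower edge $v>0$, so a solution of \eqref{ode} along that edge satisfies
$$
\frac{d}{d\,\re W}\,\im D=\frac{cv}{4|D|^2}\,\im D .
$$
By Lemma \ref{left}, $\im D\to\pi/2$ at the left end. Thus $\im D$ increases, $D$ stays away from zero, and the solution continues analytically along the whole edge. By the identity theorem it gives the boundary values of $D$. We may therefore write $\im D(s+i0)=\frac\pi2N(s)$, where $N$ is increasing and $N(1+)=1$.

Next we claim that
\begin{equation}\label{lin}
|D|\le C(1+|W|)\qquad\text{in }\Sigma .
\end{equation}
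For $\re W\le-L$ this is contained in Lemma \ref{left}. For $\re W\ge-L$, the bound \eqref{growth} gives
$$
|Z-2D|=|W+f(-\zeta)|\le C(1+|W|),\qquad |v|\le C(1+|W|).
$$
So there is a constant $C_1$ such that, wherever $|Z|\ge C_1(1+|W|)$, we have $|D|\ge1$. At such points $|dZ/dW|\le C(1+|W|)$ by \eqref{ode}. On the upper edge $|Z|\le C(1+|W|)$. Integration along vertical segments now proves \eqref{lin}.

The function $\im D$ vanishes on the upper edge and is positive on the lower one. By \eqref{lin} and the Phragm\'en--Lindel\"of principle, it is positive in $\Sigma$. Thus $D$, as a function of $X=\zeta^2$, maps the upper half-plane into itself. It is holomorphic off $[1,\infty)$ and vanishes at $0$. By \eqref{lin} it grows at most logarithmically at $X=1$ and at $X=\infty$, so its Nevanlinna representation has no atom and no linear term. That representation is therefore the second formula in \eqref{DX}. For any $s>1$ it gives
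$$
-D\big|_{X=-\xi^2}\ge\tfrac12N(s)\log(1+\xi^2/s^2),
$$
and so $N$ is bounded, by \eqref{lin}.

Let $\nu=dN$, with $N$ extended by zero to $s<1$. Then $\nu=\delta_1+\mu$, where $\mu$ is a finite positive measure on $(1,\infty)$. The functions $f$ and $\int\log(1-\zeta/r)\,d\nu$ have the same real part on the imaginary axis. Both grow logarithmically in $\Hm$ and vanish at $0$. By reflection and Liouville's theorem they are equal. Finally,
$$
\pi=\lim_{\xi\to\infty}\im Z(i\xi)=\frac\pi2\,\nu([1,\infty)),
$$
so $\mu\in\M$. By \eqref{eq} the measure $\mu$ is a solution, and Proposition \ref{one} concludes the proof. q.e.d.

\subsection{Nearby profiles}

Proof of Theorem \ref{uniq}, part 2: Consider a sequence of profiles such that $f_n\to f$ uniformly in $|\zeta|<\rho$ and $V_n/V\to1$ uniformly in $\Hm$. It is enough to show that $D_n$ continues holomorphically to $\Sigma$ and across the segment $0<\zeta<1$ when $n$ is large. Then the formula
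$$
f_n(\zeta)=-2D_n(\zeta)-f_n(-\zeta)
$$
and reflection in the real axis extend $f_n$ to $\C\setminus[1,\infty)$, and part 1 applies.

Near $\zeta=0$ we have $D_n\to D$ uniformly. Also $c_n\to c$, because \eqref{eq} gives $c_n=D_n''(0)Z_n'(0)^2/4$. On the free surface $D_n=-\frac{c_n}2|V_n|^2$, so $D_n/D\to1$ uniformly there. We divide $\Sigma$ into three parts by means of a large constant $L$, independent of $n$.

\emph{The part $\re W\le-L$.} The function $D$ is positive for $W<0$. By continuous dependence in \eqref{ode}, $D_n$ continues along any fixed compact subinterval of $W<0$, and converges to $D$ there. Since $V_n(-1)=1$, Cauchy's estimates give $|v_n-1|\le C_0e^{\re W}$ for $\re W\le-1$, with $C_0$ independent of $n$. Lemma \ref{left} provides the continuation.

\emph{The part $\re W\ge L$.} On the free surface $-D=P\ge W/2$, and so $|D_n|\ge W/3$. By \eqref{S}, the bound $|S|\le2$, and \eqref{growth}, we have $|1/v_n|\le C$ and $|v_n|\le C\sqrt{\re W}$ in this part of the strip. Hence $|dD_n/dW|\le C$ as long as $|D_n|\ge\re W/4$. For $L$ large, $D_n$ continues along every vertical segment.

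\emph{The part $|\re W|\le L$.} We remove a small half-disc around $W=0$, in which $D_n$ is already defined. On the closure of what remains, $D$ is continuous and nonzero, by \eqref{DX} and Section 5.2. There $v_n\to v$ and $1/v_n\to1/v$ uniformly. This set is swept by vertical segments that start on the upper edge or on the small semicircle, and at the starting points $D_n\to D$ uniformly. By continuous dependence, $D_n$ continues along all these segments when $n$ is large.

In each part the continuation is along vertical segments, from data that are holomorphic near the top of the strip. The result is therefore a single holomorphic function in $\Sigma$. q.e.d.

\end{document}
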